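\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\title[A short proof of log-Sobolev inequalities for spin systems]
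{A short proof of logarithmic Sobolev inequalities for weakly dependent spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Marton and of Sambale and Sinulis that a weakly dependent finite spin system satisfies approximate tensorization of entropy and a (modified) logarithmic Sobolev inequality. An optimal coupling singles out one site at which the marginal relative entropy is controlled by the conditional distributions at that same site. Conditioning on this site completes an induction.

The argument allows hard constraints and matches or improves the constants of Sambale and Sinulis. It needs a bound only on the spectral radius of the interdependence matrix, in place of its operator norm. We include the applications to rapid mixing for two random graph models, random colorings and the hard-core model.
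\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

A \emph{spin system} is a probability measure $\mu$ on $\cY \coloneqq \cX^{\cI}$, where the set $\cX$ of \emph{spins} and the set $\cI$ of \emph{sites} are finite. Configurations of probability zero are permitted, in which case one speaks of \emph{hard constraints}. For independent spins, entropy tensorizes, and this leads both to mixing time estimates and to concentration of measure.

Sambale and Sinulis \cite{SS20} showed that these properties persist under \emph{weak dependence}. Their hypotheses are a lower bound on conditional probabilities and a bound on the operator norm of Dobrushin's interdependence matrix. The main result \cite[Theorems 2.2 and 4.1]{SS20} consists of an approximate tensorization of entropy, two logarithmic Sobolev inequalities and the rapid mixing of the Glauber dynamics. Its central step is quoted from Marton \cite{Mar15}, in the form given in \cite[Theorem 4.2]{GSS19}. Here we prove the whole result, including that step.

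Marton's proof is the simplest earlier one we know, and the closest to ours. She applies the chain rule for the relative entropy $D(\nu \| \mu)$ at every site and averages, so that all one-site marginals of $\nu$ and $\mu$ have to be compared simultaneously. For this purpose she uses a transportation metric $W_2$, proves that the Glauber dynamics contracts it, estimates how far one step of the dynamics moves $\nu$, and combines these bounds by the triangle inequality for $W_2$.

Our observation is that \emph{one site is enough, if it is chosen depending on $\nu$}. Take a coupling of $\nu$ and $\mu$ with the least expected number of disagreements, and let $q$ be its vector of disagreement probabilities. The interdependence matrix must shrink some coordinate of $q$, and we apply the chain rule at that coordinate. The metric $W_2$, the contraction estimate, the one-step estimate and the averaging all become unnecessary. So does the Euclidean norm, which is why a bound on the spectral radius suffices.

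The remaining ingredients are known. Induction by the chain rule, together with a reverse Pinsker inequality, is taken from \cite{Mar15}. Improving a coupling by redrawing one site is Dobrushin's idea \cite{Dob70}; see \cite{RvH14} for the comparison theorems that grew out of it.

\subsection{The models}\label{subsection:models}
We apply the general result to the four models of \cite{SS20}. The first two are Gibbs measures, $\mu(x) \propto \exp(H(x))$, and the other two have hard constraints. Throughout, $\ell(u) \coloneqq e^u/(1+e^u)$.

\subsubsection{The exponential random graph model}
The sites are the edges of the complete graph on $n$ vertices, and $\cX = \{0,1\}$. Fix $\bb \in \IR^s$ and simple graphs $G_l = (V_l,E_l)$, $1 \le l \le s$, each with at least one edge. Let $N_{G_l}(x)$ count the injective homomorphisms from $G_l$ to the graph $x$, and put
\[
 H(x) \coloneqq \sum_{l=1}^s \beta_l n^{2-\abs{V_l}} N_{G_l}(x),
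 \qquad
 \Phi_{\abs{\bb}}(t) \coloneqq \sum_{l=1}^s \abs{\beta_l}\abs{E_l} t^{\abs{E_l}-1}.
\]

\subsubsection{The vertex-weighted model}
Let $\beta = (\beta_1,\beta_2,p) \in \IR^2 \times (0,1)$ and $\theta \coloneqq \log(p/(1-p))$. For $x \in \{0,1\}^n$ with $M$ ones, put
\[
 H(x) \coloneqq \theta M + \frac{\beta_1}{2n} M(M-1) + \frac{\beta_2}{3n^2} M(M-1)(M-2),
\]
and let $\varphi_\beta(t) \coloneqq \ell(\theta + \beta_1 t + \beta_2 t^2)$. The factors $1/2$ and $1/3$ make $\varphi_\beta$ the limiting update probability, as it is in the interdependence estimate of \cite[Proposition 4.3]{SS20}. If they are omitted from $H$, then $(\beta_1,\beta_2)$ must be replaced by $(2\beta_1,3\beta_2)$ in $\varphi_\beta$.

\subsubsection{The random coloring model}
Here $\mu$ is uniform on the proper $k$-colorings of the vertices of a finite graph.

\subsubsection{The hard-core model}
Here $\mu$ is supported on the independent sets of a finite graph $(V,E)$, viewed as elements of $\{0,1\}^V$. A set of size $m$ has weight $\lambda^m$, where $\lambda > 0$ is the fugacity.

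\subsection{Outline}
Sections \ref{section:mixing} and \ref{section:LSI} state the results on mixing times and logarithmic Sobolev inequalities. They rest on Theorem \ref{theorem:main}, which is proved at the beginning of Section \ref{section:weak}. The new argument is Steps 1 and 2 of that proof. The rest of Section \ref{section:weak} checks the hypotheses for the models, and Section \ref{section:proofs} deduces the remaining statements.

\section{Mixing times}\label{section:mixing}

Write $\ol{x}_i \coloneqq (x_j)_{j \ne i}$, and let $\mu(\cdot \mid \ol{x}_i)$ be the conditional law of the spin at $i$. One step of the \emph{Glauber dynamics} picks a uniformly random site $i$ and redraws its spin from this law. The resulting transition matrix $P$ on $\supp\mu$ is reversible with respect to $\mu$. Its semigroup is $P_t \coloneqq e^{t(P-I)}$, and its Dirichlet form is
\begin{equation}\label{eqn:Dirichlet}
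 \cE(f,g) \coloneqq \IE_\mu\big[f\,(I-P)g\big]
 = \frac{1}{\abs{\cI}} \sum_{i \in \cI} \int \Cov_{\mu(\cdot \mid \ol{x}_i)}\big(f(\ol{x}_i,\cdot), g(\ol{x}_i,\cdot)\big)\, d\mu(x).
\end{equation}
Let $\TV(\nu,\mu) \coloneqq \frac12 \sum_x \abs{\nu(x)-\mu(x)}$. The \emph{mixing time} $t_{\mathrm{mix}}$ is the least $t$ such that $\TV(P_t(y,\cdot),\mu) \le e^{-1}$ for every $y \in \supp\mu$. A sequence of systems is \emph{rapidly mixing} if $t_{\mathrm{mix}} = O(\abs{\cI}\log\abs{\cI})$ as $\abs{\cI} \to \infty$.

With $\Ent_\mu(f) \coloneqq \IE_\mu[f\log f] - \IE_\mu f \log \IE_\mu f$, the \emph{modified logarithmic Sobolev inequality} $\mathrm{mLSI}(\rho_0)$ reads
\[
 \Ent_\mu(f) \le \frac{\rho_0}{2}\, \cE(f,\log f) \qquad \text{for all } f > 0.
\]

\begin{thm}[{\cite[Theorem 2.1]{SS20}}]\label{theorem:models}
Let $\mu$ be one of the following systems:
\begin{enumerate}
\item an exponential random graph model with $\frac12 \Phi_{\abs{\bb}}'(1) < 1$;
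\item a vertex-weighted model with $\sup_{t \in (0,1)} \abs{\varphi_\beta'(t)} < 1$;
\item a random coloring model with degrees at most $\Delta$ and $k \ge 2\Delta+1$;
\item a hard-core model with degrees at most $\Delta$ and $(\Delta-1)\lambda < 1$.
\end{enumerate}
Then $\mathrm{mLSI}(\rho_0)$ holds with $\rho_0 = K\abs{\cI}$, where $K$ does not depend on the number of sites. Moreover, $\Ent_\mu(P_tf) \le e^{-2t/\rho_0}\Ent_\mu(f)$ for all $f \ge 0$, and the Glauber dynamics is rapidly mixing.
\end{thm}

For these four models, coupling proofs of rapid mixing appear in \cite{BBS11}, \cite{DEY19}, \cite{Jer95} and \cite{Vig01} respectively, in part for other ranges of the parameters. The entropy estimates come from the following general statement. Its hypothesis $\mathrm{W}(\alpha_1,\alpha_2)$ is defined in Section \ref{section:weak}. It holds for every system that is $(\alpha_1,\alpha_2)$-weakly dependent in the sense of \cite{SS20}.

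\begin{thm}\label{theorem:mixing}
Suppose that $\mu$ satisfies $\mathrm{W}(\alpha_1,\alpha_2)$, and let $\rho_0 \coloneqq \abs{\cI}\alpha_1^{-1}\alpha_2^{-2}$. Then $\mathrm{mLSI}(\rho_0)$ holds,
\begin{equation}\label{eqn:decay}
 \Ent_\mu(P_tf) \le e^{-2t/\rho_0}\Ent_\mu(f) \qquad \text{for all } f \ge 0,\ t \ge 0,
\end{equation}
and
\begin{equation}\label{eqn:tmix}
 t_{\mathrm{mix}} \le \rho_0\Big(1 + \tfrac12 \log\big(1+\abs{\cI}\log\alpha_1^{-1}\big)\Big).
\end{equation}
In particular, any sequence of such systems with common $\alpha_1,\alpha_2$ is rapidly mixing.
\end{thm}

This contains \cite[Theorem 2.2]{SS20}, where $\rho_0$ is twice as large.

We briefly compare with other routes to such estimates. The tensorization theorem of \cite{CMT15} assumes a different high-temperature condition, and the method of \cite{CS24} requires a sectional curvature bound. Rapid mixing under general matrix norm conditions is proved by coupling in \cite{DGJ09}. A spectral radius condition is known to give spectral independence \cite[Theorem 1.13]{BCC22}, and hence, for bounded marginals, tensorization of entropy \cite{CLV21}. The constant obtained in that way depends on the maximum degree of an interaction graph, whereas no such graph enters Theorem \ref{theorem:mixing}.

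\section{Logarithmic Sobolev inequalities}\label{section:LSI}

For $f \colon \cY \to \IR$ and $x \in \supp\mu$, let $\abs{\fd f}^2(x) \coloneqq \sum_{i \in \cI} \Var_{\mu(\cdot \mid \ol{x}_i)}(f(\ol{x}_i,\cdot))$. The \emph{logarithmic Sobolev inequality} $\fd$-$\mathrm{LSI}(\sigma^2)$ reads
\[
 \Ent_\mu(f^2) \le 2\sigma^2 \int \abs{\fd f}^2\, d\mu \qquad \text{for all } f.
\]

\begin{thm}[{\cite[Theorem 3.1]{SS20}}]\label{theorem:modelsLSI}
Each system in Theorem \ref{theorem:models} satisfies $\fd$-$\mathrm{LSI}(\sigma^2)$, where $\sigma^2$ does not depend on the number of sites.
\end{thm}

The concentration bounds of \cite{SS20} take this inequality as their hypothesis, and we do not revisit them.

\section{Weak dependence of the models}\label{section:weak}

Let $\alpha_1,\alpha_2 \in (0,1]$. We say that $\mu$ satisfies $\mathrm{W}(\alpha_1,\alpha_2)$ if two conditions hold. First,
\begin{equation}\label{eqn:marginals}
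 \mu(x_i \mid x_S) \ge \alpha_1 \qquad \text{for all } x \in \supp\mu,\ S \subset \cI,\ i \notin S,
\end{equation}
where $x_S \coloneqq (x_j)_{j \in S}$ and $S$ may be empty. Second, there is a matrix $J$ with nonnegative entries and spectral radius $r(J) \le 1-\alpha_2$ such that
\begin{equation}\label{eqn:influence}
 \TV\big(\mu(\cdot \mid \ol{x}_i), \mu(\cdot \mid \ol{y}_i)\big) \le \sum_{j \in \cI} J_{ij}\mathbf{1}_{x_j \ne y_j}
 \qquad \text{for all } x,y \in \supp\mu,\ i \in \cI.
\end{equation}

Condition \eqref{eqn:marginals} is the assumption $\widetilde\beta(\mu) \ge \alpha_1$ of \cite{SS20}. The other assumption there is $\norm{J}_{2\to2} \le 1-\alpha_2$ for an \emph{interdependence matrix} $J$. This is a matrix with zero diagonal such that the left side of \eqref{eqn:influence} is at most $J_{ij}$ whenever $x,y \in \cY$ differ only at $j$. (Under hard constraints, this refers to a version of the conditional laws defined on all of $\cY$.) Changing one spin at a time gives \eqref{eqn:influence}, and $r(J) \le \norm{J}_{2\to2}$. Hence the assumptions of \cite{SS20} imply $\mathrm{W}(\alpha_1,\alpha_2)$.

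For a probability measure $\nu \ll \mu$, let $D(\nu\|\mu) \coloneqq \sum_x \nu(x)\log(\nu(x)/\mu(x))$, and write $\nu_i,\mu_i$ for the marginals at site $i$. We use three textbook facts: the chain rule for $D$, Pinsker's inequality $2\TV^2 \le D$, and the fact that $\TV$ is the least probability of disagreement over all couplings. A coupling that attains this value is called \emph{maximal}.

\begin{thm}\label{theorem:main}
Suppose that $\mu$ satisfies $\mathrm{W}(\alpha_1,\alpha_2)$, and let $C \coloneqq \alpha_1^{-1}\alpha_2^{-2}$. For every probability measure $\nu \ll \mu$,
\begin{equation}\label{eqn:main}
 D(\nu\|\mu) \le 2C \sum_{i \in \cI} \IE_\nu\big[\delta_i^2\big],
 \quad \text{where } \delta_i(x) \coloneqq \TV\big(\nu(\cdot \mid \ol{x}_i), \mu(\cdot \mid \ol{x}_i)\big).
\end{equation}
Consequently:
\begin{enumerate}
\item every $f \ge 0$ satisfies
\[
 \Ent_\mu(f) \le C \sum_{i \in \cI} \int \Ent_{\mu(\cdot \mid \ol{x}_i)}\big(f(\ol{x}_i,\cdot)\big)\, d\mu(x);
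\]
\item $\mathrm{mLSI}(C\abs{\cI})$ holds;
\item $\fd$-$\mathrm{LSI}(C)$ holds.
\end{enumerate}
\end{thm}

The corresponding constants in \cite[Theorem 4.1]{SS20} are $C$, $2C\abs{\cI}$ and $C\log_2\alpha_1^{-1}$. The last is at least $C$, since $\alpha_1 \le 1/2$ except in the trivial case of a point mass.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We prove \eqref{eqn:main} by induction on $\abs{\cI}$. If there are no sites, both sides vanish.

\emph{Step 1: choosing a site.} Among the couplings $(X,Y)$ of $\nu$ and $\mu$, which form a compact set, take one that minimizes $\sum_j q_j$, where $q_j \coloneqq \IP(X_j \ne Y_j)$. For any site $i$, redraw $(X_i,Y_i)$ from a maximal coupling of $\nu(\cdot \mid \ol{X}_i)$ and $\mu(\cdot \mid \ol{Y}_i)$. The result is again a coupling of $\nu$ and $\mu$, with the same $q_j$ for $j \ne i$. Therefore
\begin{equation}\label{eqn:redraw}
 q_i \le \IE\,\TV\big(\nu(\cdot \mid \ol{X}_i), \mu(\cdot \mid \ol{Y}_i)\big) \le \IE_\nu\delta_i + (Jq)_i,
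\end{equation}
first by minimality, and then by the triangle inequality and \eqref{eqn:influence}, as $X,Y \in \supp\mu$.

Some site $i$ satisfies $(Jq)_i \le (1-\alpha_2)q_i$. Otherwise $q \ne 0$ and $Jq \ge \gamma q$ entrywise for some $\gamma > 1-\alpha_2$, so that $J^mq \ge \gamma^mq$ for all $m$, contradicting $r(J) < \gamma$. Fix such a site. By \eqref{eqn:redraw},
\begin{equation}\label{eqn:site}
 \TV(\nu_i,\mu_i) \le q_i \le \alpha_2^{-1}\,\IE_\nu\delta_i.
\end{equation}

\emph{Step 2: conditioning on it.} The numbers $\abs{\nu_i(a)-\mu_i(a)}$ are at most $\TV(\nu_i,\mu_i)$, and their sum is $2\TV(\nu_i,\mu_i)$. Using $\log u \le u-1$, then \eqref{eqn:marginals}, and then \eqref{eqn:site} with Jensen's inequality, we get
\begin{equation}\label{eqn:onesite}
 D(\nu_i\|\mu_i) \le \sum_{a \in \supp\mu_i} \frac{(\nu_i(a)-\mu_i(a))^2}{\mu_i(a)}
 \le \frac{2}{\alpha_1}\TV(\nu_i,\mu_i)^2 \le 2C\,\IE_\nu\big[\delta_i^2\big].
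\end{equation}
For $a \in \supp\nu_i$, let $\nu^a \ll \mu^a$ be the laws of the other spins given $x_i = a$. Their single-site conditional laws are those of $\nu$ and $\mu$ with $x_i = a$. The measure $\mu^a$ inherits \eqref{eqn:marginals}, and it satisfies \eqref{eqn:influence} with row and column $i$ of $J$ deleted. This deletion cannot increase the spectral radius of a nonnegative matrix, so the induction hypothesis applies to $\mu^a$. By the chain rule and \eqref{eqn:onesite},
\begin{align*}
 D(\nu\|\mu) &= D(\nu_i\|\mu_i) + \sum_{a \in \supp\nu_i} \nu_i(a)\, D(\nu^a\|\mu^a) \\
 &\le 2C\,\IE_\nu\big[\delta_i^2\big] + 2C\sum_{j \ne i} \IE_\nu\big[\delta_j^2\big].
\end{align*}
This proves \eqref{eqn:main}.

\emph{Step 3: the functional inequalities.} Let $\pi$ be a probability measure on $\cX$, let $h \ge 0$ have mean $m > 0$ under $\pi$, and put $\pi' \coloneqq h\pi/m$ and $\delta \coloneqq \TV(\pi',\pi)$. Then
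\begin{equation}\label{eqn:local}
 2m\delta^2 \le \Ent_\pi(h), \qquad
 4m\delta^2 \le \Cov_\pi(h,\log h), \qquad
 m\delta^2 \le \Var_\pi(g),
\end{equation}
where $h > 0$ in the second inequality and $h = g^2$ in the third. By homogeneity, it is enough to check this for $m = 1$. The first two bounds follow from Pinsker's inequality, because their right sides are $D(\pi'\|\pi)$ and $D(\pi'\|\pi) + D(\pi\|\pi')$. The third follows from the Cauchy--Schwarz inequality:
\[
 4\delta^2 = \big(\IE_\pi\abs{g-1}\abs{g+1}\big)^2 \le (2-2\IE_\pi g)(2+2\IE_\pi g) = 4\Var_\pi(g).
\]

Now let $f$ be a $\mu$-density and $\nu = f\mu$, so that $D(\nu\|\mu) = \Ent_\mu(f)$. Take $\pi = \mu(\cdot \mid \ol{x}_i)$ and $h = f(\ol{x}_i,\cdot)$. Then $\delta = \delta_i(x)$ and $m = \nu(\ol{x}_i)/\mu(\ol{x}_i)$. Thus $\int m\delta^2\,d\mu = \IE_\nu[\delta_i^2]$, where $m\delta^2$ is read as $0$ if $m = 0$. Inserting the three bounds \eqref{eqn:local} into \eqref{eqn:main} gives (1), (2) and (3), using \eqref{eqn:Dirichlet} for (2) and $f^2$ in place of $f$ for (3). Homogeneity removes the normalization.
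\end{proof}

\begin{rem*}
Under the operator norm condition, \eqref{eqn:main} with $4$ in place of $2$ is the inequality of \cite[Theorem 2]{Mar15}; the constant was improved in \cite{GSS19}. The passage to (1) and (3) also follows \cite{Mar15}, where the above proof of the third bound in \eqref{eqn:local} is credited to Raginsky.
\end{rem*}

\begin{rem*}
The spectral radius condition is strictly weaker than the operator norm condition. Consider the hard-core model on a star with four leaves, with fugacity $1$ at the center and $1/3$ at the leaves. In the entrywise smallest interdependence matrix, each leaf has influence $1/2$ on the center, and the center has influence $1/4$ on each leaf. Hence $\norm{J}_{2\to2} = 1$, whereas $r(J) = 1/\sqrt2$.
\end{rem*}

We turn to the models. The interdependence matrices below are essentially those of \cite{SS20}, and in each case we bound $r(J)$ by the largest row sum. If $\mu$ has full support, it suffices to check \eqref{eqn:marginals} for $S = \cI \setminus \{i\}$, since the other conditional probabilities are averages of these.

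\begin{proposition}\label{proposition:graphs}
Models (1) and (2) of Theorem \ref{theorem:models} satisfy $\mathrm{W}(\alpha_1,\alpha_2)$ with constants independent of $n$, the first for all $n$ and the second for all sufficiently large $n$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition:graphs}]
In both models $\mu(1 \mid \ol{x}_i) = \ell(\nabla_iH(x))$, where $\nabla_iH(x) \coloneqq H(\ol{x}_i,1) - H(\ol{x}_i,0)$. A bound $\abs{\nabla_iH} \le b$ therefore gives \eqref{eqn:marginals} with $\alpha_1 = \ell(-b)$.

$(1)$: The count $N_{G_l}(x)$ is a sum of monomials, one for each injection $V_l \to \{1,\ldots,n\}$, and each monomial has $\abs{E_l}$ distinct variables. At most $2\abs{E_l}n^{\abs{V_l}-2}$ of them contain a given variable $x_i$. Hence $\abs{\nabla_iH} \le 2\Phi_{\abs{\bb}}(1)$. For $j \ne i$, let $M_l(i,j)$ be the number containing both $x_i$ and $x_j$. Since $0 \le \ell' \le 1/4$, we may take $J_{ij} = \frac14\sum_l \abs{\beta_l}n^{2-\abs{V_l}}M_l(i,j)$. A monomial containing $x_i$ has $\abs{E_l}-1$ other variables, so
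\[
 \sum_{j \ne i} J_{ij} \le \frac12 \sum_{l=1}^s \abs{\beta_l}\abs{E_l}(\abs{E_l}-1) = \frac12\Phi_{\abs{\bb}}'(1) < 1.
\]

$(2)$: Here $\nabla_iH(x) = h_n\big(n^{-1}\sum_{j \ne i}x_j\big)$ with $h_n(t) \coloneqq \theta + \beta_1t + \beta_2t(t-1/n)$. Thus $\abs{\nabla_iH} \le \abs{\theta}+\abs{\beta_1}+\abs{\beta_2}$. By the mean value theorem, we may take $J_{ij} = c_n/n$ for $j \ne i$, where $c_n \coloneqq \max_{[0,1]}\abs{(\ell \circ h_n)'}$. The row sums are at most $c_n$. As $(\ell \circ h_n)' \to \varphi_\beta'$ uniformly on $[0,1]$, we have $c_n \to \sup_{(0,1)}\abs{\varphi_\beta'} < 1$.
\end{proof}

\begin{proposition}\label{proposition:hard}
Models (3) and (4) of Theorem \ref{theorem:models} satisfy $\mathrm{W}(\alpha_1,\alpha_2)$ with constants depending only on $(\Delta,k)$ and $(\Delta,\lambda)$ respectively.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition:hard}]
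For colorings and any $x \in \cY$, let $\mu(\cdot \mid \ol{x}_i)$ be uniform on the set $A$ of colors that no neighbor of $i$ carries. Changing the color of one neighbor turns $A$ into a set $A'$ by removing at most one color and adding at most one. The total variation distance between the two uniform laws is
\[
 1 - \frac{\abs{A \cap A'}}{\max(\abs{A},\abs{A'})} \le \frac{1}{k-\Delta}.
\]
We take $J_{ij} = 1/(k-\Delta)$ for neighbors and $J_{ij} = 0$ otherwise. The row sums are at most $\Delta/(k-\Delta) < 1$.

For the hard-core model, let $\mu(1 \mid \ol{x}_i)$ be $\lambda/(1+\lambda)$ if all neighbors of $i$ have spin $0$, and $0$ otherwise. We take $J_{ij} = \lambda/(1+\lambda)$ for neighbors and $J_{ij} = 0$ otherwise. The row sums are at most $\Delta\lambda/(1+\lambda) < 1$.

To prove \eqref{eqn:marginals}, fix $x \in \supp\mu$, a set $S$ and a site $i \notin S$. Let $B$ consist of $i$ and its neighbors outside $S$, so that $\abs{B} \le \Delta+1$. Any $y \in \supp\mu$ with $y_S = x_S$ can be modified on $B$ to an admissible configuration with spin $x_i$ at $i$. Indeed, placing $x_i$ at $i$ causes no conflict with $S$. We then go through the other sites of $B$, giving each a color absent from its neighbors, or the spin $0$ in the hard-core model. Given the spins of $y$ outside $B$, the modified configuration has conditional probability at least
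\[
 \alpha_1 \coloneqq k^{-(\Delta+1)} \qquad \text{or} \qquad
 \alpha_1 \coloneqq \Big(\frac{\min(1,\lambda)}{1+\lambda}\Big)^{\Delta+1},
\]
respectively. Averaging over $y$ with respect to $\mu(\cdot \mid x_S)$ gives \eqref{eqn:marginals}.
\end{proof}

\section{Proofs of the remaining results}\label{section:proofs}

The step from a modified logarithmic Sobolev inequality to mixing is standard, see \cite{BT06}. We include it for completeness.

\begin{proof}[Proof of Theorem \ref{theorem:mixing}]
Theorem \ref{theorem:main} gives $\mathrm{mLSI}(\rho_0)$. For $f > 0$ it follows that
\[
 \frac{d}{dt}\Ent_\mu(P_tf) = -\cE(P_tf,\log P_tf) \le -\frac{2}{\rho_0}\Ent_\mu(P_tf).
\]
Integration yields \eqref{eqn:decay}, which extends to $f \ge 0$ by continuity.

Let $y \in \supp\mu$ and $f = \mathbf{1}_{\{y\}}/\mu(y)$. Revealing the spins one at a time and using \eqref{eqn:marginals} shows $\mu(y) \ge \alpha_1^{\abs{\cI}}$, so $\Ent_\mu(f) \le \abs{\cI}\log\alpha_1^{-1}$. By reversibility, $P_tf$ is the density of $P_t(y,\cdot)$. Pinsker's inequality and \eqref{eqn:decay} now give
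\[
 2\TV(P_t(y,\cdot),\mu)^2 \le e^{-2t/\rho_0}\abs{\cI}\log\alpha_1^{-1}.
\]
This is at most $e^{-2}$ when $t$ is the right side of \eqref{eqn:tmix}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:models} and \ref{theorem:modelsLSI}]
Combine Propositions \ref{proposition:graphs} and \ref{proposition:hard} with Theorems \ref{theorem:mixing} and \ref{theorem:main}. This leaves only finitely many values of $n$ in the vertex-weighted model. For these, $\mu$ has full support, so the Glauber dynamics is irreducible. Every irreducible reversible chain on a finite set satisfies both logarithmic Sobolev inequalities with some finite constants \cite{DSC96,BT06}. It therefore suffices to enlarge $K$ and $\sigma^2$, and the entropy decay follows from $\mathrm{mLSI}(K\abs{\cI})$ as above.
\end{proof}

\end{document}
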